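\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\rL}{{\rm L}}
\newcommand{\rR}{{\rm R}}
\newcommand{\cout}{c^{\rm out}}
\newcommand{\cin}{c^{\rm in}}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title{Exact dynamics of the photon self-trapping transition in circuit QED at large photon number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the self-trapping problem for two lossless, tunnel-coupled Jaynes-Cummings resonators in the limit of large photon number $N$, keeping both qubits fully quantum. For photon-qubit couplings $g$ above $g_*=2J\sqrt N$, with $J$ the tunneling rate, we prove that the initially empty resonator holds a bounded number of excitations for a time exponentially long in $N$. Its qubit is excited with mean probability $\frac12[1-(1-g_*^2/g^2)^{3/4}]$. Below $g_*$ the photon imbalance splits into macroscopically distinct branches, whose weights we obtain from an explicit quantum walk. A complete transfer of the photons occurs with probability $1/2$, after a time that stays finite at the transition.
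\end{abstract}

\maketitle

Circuit quantum electrodynamics (QED) provides strong coupling between microwave photons and superconducting qubits \cite{Wallraff}, and with it a way to follow interacting photons in real time. The simplest network of this kind is the Jaynes-Cummings dimer (JCD): two resonators, each coupled to a qubit with strength $g$, which exchange photons at a rate $J$. Schmidt, Gerace, Houck, Blatter and T\"ureci predicted that $N$ photons placed in one resonator become self-trapped when $g$ is large enough \cite{Schmidt}. Their factorized equations of motion gave a threshold $g_c\approx2.8J\sqrt N$, at which the oscillation period diverges. They found a long tunneling time from perturbation theory in $J/g$, and proposed the qubit in the empty resonator as a detector of the transition. Self-trapping was later observed in a dissipative device \cite{Raftery}.

It has since become clear that the factorized equations miss the quantum threshold even for many photons. Simulations and a comparison of time scales place it at
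\begin{equation}
g_*=2J\sqrt N
\end{equation}
and show large fluctuations of the imbalance on the delocalized side \cite{Raftery}. Shapourian and Sadri obtained the same value, together with exponentially small tunnel splittings, from a WKB theory of four decoupled polariton bands \cite{Shapourian}. It also appears as a bifurcation of mean-field stationary states \cite{Vivek}. However, an empty resonator sits exactly at a point where polariton bands touch, so they cannot be decoupled for the initial state of interest. To our knowledge, neither the limiting dynamics of this state nor a proof of the threshold has been given.

Here we supply both for the lossless JCD.
(i) For every ratio $g/g_*>1$ we prove trapping for exponentially long times and find the residual excitation of the empty resonator and of its qubit in closed form.
(ii) For every ratio $g/g_*<1$ we prove delocalization and determine the limiting distribution of the imbalance as a function of time.
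(iii) We show that the transition is discontinuous in the imbalance, continuous with exponent $3/4$ in the qubit signal, and has no divergent transfer time.
We first state the results and then discuss how to measure them. The proofs are in the appendices.

At zero detuning and in the rotating frame, the Hamiltonian is ($\hbar=1$)
\begin{equation}
H=g\sum_{i=\rL,\rR}(\sigma_i^+a_i+\sigma_i^-a_i^\dagger)-J(a_\rL^\dagger a_\rR+a_\rR^\dagger a_\rL).
\end{equation}
Initially the right resonator is empty, both qubits are in the ground state $|{\downarrow}\rangle$, and the left resonator holds either a Fock state with $N$ photons or a coherent state with mean $N$. All limits below are the same for these two preparations and refer to
\begin{equation}
N\to\infty,\qquad \frac{g}{J\sqrt N}\to\lambda\in(0,\infty),\qquad \epsilon\equiv\frac2\lambda=\lim\frac{g_*}{g}.
\end{equation}
Let $s_i=\sigma_i^+\sigma_i^-$, and let $n=a_\rR^\dagger a_\rR+s_\rR$ count the excitations on the right. We study the qubit population $P=\langle s_\rR\rangle$ and the imbalance $z=1-2\langle n\rangle/N$. The latter differs from the photon imbalance of Ref.~\cite{Schmidt} by $O(1/N)$.

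With $N$ excitations in total, the JCD is a chain with sites $n=0,\dots,N$ \cite{Shapourian}. Writing $m=N-n$ and collecting the amplitudes of the qubit states in a vector $v_n$, one has
\begin{equation}
\label{chain}
(Hv)_n=g(\sqrt m\,\tau_\rL+\sqrt n\,\tau_\rR)v_n-J(B_nv_{n+1}+B_{n-1}v_{n-1}),\qquad
B_n=\sqrt{(m-s_\rL)(n+1-s_\rR)}.
\end{equation}
Here $\tau_i$ flips qubit $i$ at fixed $n$, and its eigenvalues $\mu_i=\pm$ label the upper and lower polaritons. At $n=0$ only $s_\rR=0$ occurs, and at $n=N$ only $s_\rL=0$.

Near $n=0$ the left resonator acts as a classical drive. For $\mu_\rL=+$, the operator $(H-g\sqrt N)/g$ tends to
\begin{equation}
\label{driven}
h=\sigma_\rR^+a_\rR+\sigma_\rR^-a_\rR^\dagger-\frac\epsilon2(a_\rR+a_\rR^\dagger).
\end{equation}
This is the resonantly driven Jaynes-Cummings model. Its discrete spectrum collapses at $\epsilon=1$ \cite{Alsing}, the critical point for the breakdown of photon blockade \cite{Carmichael,Curtis}. Self-trapping is thus photon blockade of the empty resonator. By itself, Eq.~(\ref{driven}) describes only times of order $1/g$, during which the imbalance does not change. Our results concern the much longer times on which it can.

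We begin with the self-trapped regime, $\lambda>2$. Define
\begin{equation}
\label{action}
\Omega(x)=\frac{\lambda}{1+\sqrt x+\sqrt{1-x}},\qquad
\Sigma=\int_0^{x_*}\arcosh\Omega(x)\,dx,
\end{equation}
where $x_*$ is the smallest solution of $\Omega(x)=1$, and $x_*=1$ if there is none ($\lambda>1+\sqrt2$). For every $0<\Sigma'<\Sigma$ there is a constant $C$, independent of $N$, such that
\begin{equation}
\label{trap}
\langle n^2\rangle_t\le C\qquad\text{for all } 0\le Jt\le e^{N\Sigma'}.
\end{equation}
Hence $z(t)=1-O(1/N)$ throughout this interval. The exponent $\Sigma$ is a barrier action of the type found in WKB theory \cite{Shapourian}. Here it gives a rigorous lower bound on the lifetime all the way down to the threshold, where $\Sigma\simeq\frac8{15}(\lambda-2)^{5/2}$.

Now average over any window $[0,T]$ with $gT\to\infty$ and $JT\le e^{N\Sigma'}$. The averages converge to
\begin{equation}
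\label{averages}
\overline P=\frac12\Big[1-(1-\epsilon^2)^{3/4}\Big],\qquad
\overline n=\frac{\epsilon^2(2+3\epsilon^2)}{8(1-\epsilon^2)^2}+\frac{\epsilon^2}{4(1-\epsilon^2)^{1/4}}.
\end{equation}
The first formula makes the energetic localization of Ref.~\cite{Schmidt} quantitative. The second shows that the leakage diverges as $(g-g_*)^{-2}$. This differs from the inverse first power found in the dissipative steady state of Eq.~(\ref{driven}) \cite{Curtis}.

We next consider the delocalized regime, $\lambda<2$. Away from the ends of the chain, with $x=n/N=\sin^2\alpha$ and conjugate phase $\phi$, the bands have the energies \cite{Shapourian}
\begin{equation}
\label{bands}
NJ\,\mathcal H_{\mu_\rL\mu_\rR},\qquad
\mathcal H_{\mu_\rL\mu_\rR}=\lambda\big(\mu_\rL\sqrt{1-x}+\mu_\rR\sqrt x\big)-2\sqrt{x(1-x)}\cos\phi .
\end{equation}
Two orbits with $\mathcal H=\lambda$ leave $x=0$, one in each band $(+,\mu)$. They obey
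\begin{equation}
\label{orbits}
\dot\alpha_\mu=J\sin\phi,\qquad \cos\phi=\frac{\mu\lambda}{1+\cos\alpha_\mu+\mu\sin\alpha_\mu},\qquad \alpha_\mu(0)=0 .
\end{equation}
The orbit $\mu=+$ crosses to $x=1$ in a time $T_+$. The orbit $\mu=-$ turns around at $1+\cos\alpha-\sin\alpha=\lambda$ and returns to $x=0$ after a time $T_-$. Mirror images of both orbits start at $x=1$.

Whenever one resonator is empty, the wave packet is redistributed coherently between the crossing and the returning orbit. After $j$ crossings and $k$ returns, at time $t_{jk}=jT_++kT_-$, the two amplitudes are those of the quantum walk
\begin{equation}
\label{walk}
\begin{pmatrix}A_+(j,k)\\A_-(j,k)\end{pmatrix}
=S\begin{pmatrix}A_+(j-1,k)\\A_-(j,k-1)\end{pmatrix},\qquad
S=\begin{pmatrix}r^*&e^{-\pi u^2}\\e^{-\pi u^2}&-r\end{pmatrix},\qquad
A(0,0)=\begin{pmatrix}F(u)^*\\-iF(-u)\end{pmatrix},
\end{equation}
with $A=0$ for negative $j$ or $k$. The real parameter $u$ is a scaled energy. In terms of the parabolic cylinder function $D_\nu$ and its derivative $D_\nu'$,
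\begin{equation}
\label{rF}
r=\frac{\sqrt{2\pi}\,u\,e^{-\pi u^2/2-3\pi i/4}}{\Gamma(1+iu^2)},\qquad
F(u)=e^{-3\pi u^2/4}D'_{-1-iu^2}\big(2e^{3\pi i/4}u\big).
\end{equation}
The matrix $S$ is unitary, since $|r|^2=1-e^{-2\pi u^2}$. With $\phi_0=\arccos(\lambda/2)$ and $\omega=\tan\phi_0=\sqrt{\epsilon^2-1}$, define the weights
\begin{equation}
\label{weights}
W_\mu(j,k)=\sqrt{\frac{\omega}{2\pi}}\int_{-\infty}^\infty du\;e^{-2(\omega-\phi_0)u^2}\,|A_\mu(j,k)|^2 .
\end{equation}
Our main result is the limit
\begin{equation}
\label{main}
z(t)\;\to\;\sum_{\substack{j,k\ge0,\ \mu=\pm\\ 0\le t-t_{jk}<T_\mu}}W_\mu(j,k)\,(-1)^j\cos 2\alpha_\mu(t-t_{jk}).
\end{equation}
More strongly, the whole distribution of $1-2n/N$ converges to point masses of weight $W_\mu(j,k)$ at the positions $(-1)^j\cos2\alpha_\mu(t-t_{jk})$.

If $T_-/T_+$ is irrational, the convergence is uniform on every bounded time interval. This covers all but countably many $\lambda\in(0,2)$, because the ratio is positive and analytic in $\lambda$ and tends to zero as $\lambda\to2$. For the remaining values we prove Eq.~(\ref{main}) up to and including the least common multiple $t_c\ge\max(T_+,T_-)$ of the two times.

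The factor $e^{-\pi u^2}$ is a Landau-Zener amplitude, known in this form from magnetic breakdown at an overtilted Weyl cone \cite{OBrien}. Repeated Landau-Zener transitions have been mapped to quantum walks in other systems \cite{Oka}, and classical branching at conical crossings has been justified rigorously for molecular models \cite{Lasser}. In the JCD the evolution starts on the crossing itself, and different paths meet there again at the same instant. Their interference survives the limit and is contained in Eq.~(\ref{walk}).

The solution has the following consequences.
(i) The initial state splits evenly, $W_\pm(0,0)=1/2$. For $t<\min(T_+,T_-)$ one has $z=\frac12(\cos2\alpha_++\cos2\alpha_-)=1-2(1-\lambda^2/4)(Jt)^2+\dots$. The two branches separate macroscopically, so no single classical trajectory describes the dimer, however large $N$ is.
(ii) At $t=T_+$ the right resonator holds all but a vanishing fraction of the photons with probability $1/2$. This is true for every $0<\lambda<2$. Together with Eq.~(\ref{trap}), it proves that $g_*$ is the threshold.
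(iii) The transfer time increases with $\lambda$ from $\pi/2J$ to the finite value
\begin{equation}
T_+\big|_{\lambda\to2}=\frac2J\int_1^{\sqrt2}\frac{(1+y)\,dy}{\sqrt{(y-1)(y+3)(2-y^2)}}\approx\frac{4.2}J ,
\end{equation}
where $y=\cos\alpha+\sin\alpha$. The factorized equations predict a divergence instead.
(iv) The long-time mean of the right-hand side of Eq.~(\ref{main}) is zero. Taking $N\to\infty$ first, and leaving aside the countable set above, the mean imbalance therefore jumps from $0$ to $1$ at $g_*$.
(v) For every $\lambda<2$, the average of $P$ over any fixed time interval tends to $1/2$. This joins Eq.~(\ref{averages}) continuously.

These predictions can be tested with the preparation and read-out scheme proposed in Ref.~\cite{Schmidt}. For a given device it is convenient to vary $N$ across $N_*=(g/2J)^2$. Below $N_*$, reading out the right qubit after a variable delay should give the mean population $\frac12[1-(1-N/N_*)^{3/4}]$, with no free parameter. This value is established on the fast scale $1/g$. Above $N_*$, single-shot measurements of the photon number should show two peaks of equal weight, which move according to Eq.~(\ref{orbits}) and split again at the times $t_{jk}$. The couplings of Ref.~\cite{Raftery}, $190$~MHz and $8.7$~MHz, give $N_*\approx120$. That experiment found localization only below about $20$ photons, in a lossy device with multilevel transmons. Our theory contains neither losses nor higher levels and does not explain this discrepancy.

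In summary, we have determined the large-$N$ quantum dynamics of the JCD on both sides of the self-trapping transition. Open questions include the critical window around $g_*$, a matching upper bound on the lifetime, and the effect of photon loss on the interference in Eq.~(\ref{walk}).

\appendix

\section{Reduction of the initial state}
\label{appA}

In the appendices $J=1$, and $C$ denotes constants independent of $N$. Our observables conserve the total excitation number, so a coherent state acts as a Poisson mixture of Fock states $N'$. The weight of $|N'-N|>N^{2/3}$ is smaller than any power of $1/N$. The proofs allow any sequence with $g/\sqrt N\to\lambda$, so it suffices to treat the Fock state $\Psi$.

Write $\Psi=(\Psi_++\Psi_-)/\sqrt2$, where $\Psi_\pm$ has $n=0$ and $\mu_\rL=\pm$. Then
\begin{equation}
\label{width}
\|(H\mp g\sqrt N)\Psi_\pm\|\le\sqrt N .
\end{equation}
For a bounded observable $O$ it follows that $\langle\Psi_-(t)|O|\Psi_+(t)\rangle=e^{-2ig\sqrt Nt}G(t)$, with $|G|\le\|O\|$ and $|\dot G|\le2\sqrt N\|O\|$. Integration by parts shows that this cross term drops out of the time averages and Laplace transforms used below.

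The operator $(-1)^{a_\rL^\dagger a_\rL+s_\rR}$ anticommutes with $H$ and exchanges $\Psi_\pm$ up to a sign. Combined with complex conjugation, it preserves $e^{-iHt}$, $n$ and $s_\rR$. These averages and transforms can therefore be computed with $\Psi_+$ alone.

\section{Self-trapped regime}
\label{appB}

(i) \emph{Decay of eigenvectors.} Choose $x_1<x_*$ with $\int_0^{x_1}\arcosh\Omega\,dx>\Sigma'$. Let $H'$ be the restriction of Eq.~(\ref{chain}) to $n\le n_1=\lfloor x_1N\rfloor$. Take a normalized eigenvector $v$ of $H'$ with eigenvalue $\mathcal E$, and put $E=|\mathcal E|/g-\sqrt N$. The four numbers $\pm\sqrt m\pm\sqrt n$ are separated from $\pm\sqrt N$ by at least
\begin{equation}
d_n=\sqrt m+\sqrt n-\sqrt N=\frac{2\sqrt{mn}}{\sqrt m+\sqrt n+\sqrt N}.
\end{equation}
Both $\|B_n\|$ and $\|B_{n-1}\|$ are at most $\sqrt{(m+1)(n+1)}$. For $1\le n\le n_1$ the eigenvalue equation thus gives
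\begin{equation}
2\Omega_n|v_n|\le|v_{n+1}|+|v_{n-1}|,\qquad
\Omega_n=\frac{g(d_n-|E|)}{2\sqrt{(m+1)(n+1)}}=\Omega(n/N)+O\Big(\frac{1+|E|}{\sqrt n}\Big)+o(1).
\end{equation}
For large $N$ and $n\ge C(1+E^2)$ we have $\Omega_n\ge\Omega_{\min}$ with a fixed $\Omega_{\min}>1$. On this range define $\gamma_n=1/(2\Omega_n-\gamma_{n+1})$, starting from $\gamma_{n_1+1}=0$. Downward induction gives $|v_n|\le\gamma_n|v_{n-1}|$ and $\gamma_n\le e^{-\arcosh\Omega_{\min}}<1$.

Each eigenvector therefore decays geometrically beyond $n=C(1+E^2)$, and $\|nv\|\le C(1+E^2)$. Since the eigenvectors are orthonormal, at most $C(1+K^2)$ of them have $|E|\le K$. Hence $\sum_v(1+E^2)^{-2}\le C$.

The recursion for $\gamma_n$ is a uniform contraction, whose fixed point at constant $\Omega$ is $e^{-\arcosh\Omega}$. Uniformly for $|E|\le N^{1/4}$, it follows that $\gamma_n\to e^{-\arcosh\Omega(x)}$ when $n/N\to x\in(0,x_1)$. Multiplying these factors gives, for $|E|\le N^{1/4}$,
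\begin{equation}
\label{tail}
|v_{n_1}|\le\exp\Big[-N\int_0^{x_1}\arcosh\Omega\,dx+o(N)\Big].
\end{equation}

(ii) \emph{Lifetime.} Write $H'=g\sqrt N\tau_\rL+gR$. The operator $R$ changes $n$ by at most one, and on any fixed range of $n$ it is bounded uniformly in $N$. The operator
\begin{equation}
\frac{H'^2-g^2N}{g^2\sqrt N}=\tau_\rL R+R\tau_\rL+\frac{R^2}{\sqrt N}
\end{equation}
has on $v$ an eigenvalue of modulus at least $|E|$. Applying its $l$th power to $\Psi$ gives $\sum_v|\langle v|\Psi\rangle|^2E^{2l}\le C_l$ for every $l$. By the Cauchy-Schwarz inequality, for all $t$,
\begin{equation}
\|n\,e^{-iH't}\Psi\|\le C\sum_v|\langle v|\Psi\rangle|(1+E^2)
\le C\Big[\sum_v|\langle v|\Psi\rangle|^2(1+E^2)^4\Big]^{1/2}\Big[\sum_v(1+E^2)^{-2}\Big]^{1/2}\le C .
\end{equation}
The part of $\Psi$ with $|E|>N^{1/4}$ has norm $O(N^{-2})$. Each of the at most $4N$ other eigenvectors satisfies $\|(H-\mathcal E)v\|\le N|v_{n_1}|$. Duhamel's formula and Eq.~(\ref{tail}) now give $\|(e^{-iHt}-e^{-iH't})\Psi\|=O(N^{-2})$ for $t\le e^{N\Sigma'}$. Since $n\le N$, Eq.~(\ref{trap}) follows. The same proof applies to $\Psi_+$.

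(iii) \emph{The averaged state.} Let $\rho_N$ be the average of $|\Psi_+(t)\rangle\langle\Psi_+(t)|$ over $[0,T]$. By Eq.~(\ref{trap}), this sequence is precompact in trace norm and expectations of $n$ pass to the limit. Let $\rho$ be a limit point. The norm in Eq.~(\ref{width}) is conserved, so at fixed $n$ the $\mu_\rL=-$ component of $\Psi_+(t)$ is $O(N^{-1/2})$. Thus $\rho$ is supported on $\mu_\rL=+$.

On finitely supported vectors of that subspace, which form a core for $h$, we have $h_N\equiv(H-g\sqrt N)/g\to h$. Hence $e^{-ih_Nt'}\to e^{-iht'}$ strongly on the subspace. Conjugation by $e^{-ih_Nt'}$ changes $\rho_N$ by at most $2|t'|/(gT)\to0$ in trace norm, so $\rho$ commutes with $h$. Energy conservation gives ${\rm Tr}\,\rho\,e^{-iht'}=\langle0{\downarrow}|e^{-iht'}|0{\downarrow}\rangle$. The spectrum of $h$ is discrete and simple, as recalled next. So $\rho$ is the mixture of its eigenstates $\psi$ with weights $|\langle\psi|0{\downarrow}\rangle|^2$.

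(iv) \emph{Evaluation.} The eigenstates of $h$ are due to Ref.~\cite{Alsing}. We obtain them by the boost used for a Dirac particle in crossed fields \cite{Lukose,Gutierrez}. For $\epsilon<1$ the drive has relative bound $\epsilon$ with respect to the undriven model, so $h$ has a compact resolvent. With $a_\rR=(q+ip)/\sqrt2$ and Pauli matrices $\sigma^{x,y,z}$,
\begin{equation}
\label{dirac}
\sqrt2\,h=(\sigma^x-\epsilon)q-\sigma^yp,\qquad 2n=q^2+p^2+\sigma^z .
\end{equation}
Put $\beta=\sqrt{1-\epsilon^2}$ and $\Lambda=(1+\epsilon\sigma^x)^{1/2}$. Then $\Lambda(\sigma^x-\epsilon)\Lambda=\beta^2\sigma^x$ and $\Lambda\sigma^{y,z}\Lambda=\beta\sigma^{y,z}$. For $\psi=\Lambda\varphi$, the equation $h\psi=E\psi$ becomes
\begin{equation}
\frac{\sigma^x\tilde q-\sigma^y\tilde p}{\sqrt2}\,\varphi=\frac{E}{\beta^{3/2}}\,\varphi,\qquad
\tilde q=\sqrt\beta\,\Big(q-\frac{\sqrt2\,\epsilon E}{\beta^2}\Big),\qquad \tilde p=\frac p{\sqrt\beta}.
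\end{equation}
This is the undriven model, so the eigenvalues are $0$ and $\pm\beta^{3/2}\sqrt l$ with $l=1,2,\dots$, all simple.

In a normalized $\varphi$ one has $\langle\sigma^x\rangle=\langle\sigma^x\tilde q^2\rangle=\langle\sigma^x\tilde p^2\rangle=\langle\tilde q\rangle=0$, so $\psi$ is normalized too. Moreover $\langle\sigma^z\rangle=-\delta_{l0}$, $\langle\tilde q^2\rangle=\langle\tilde p^2\rangle=l+\delta_{l0}/2$ and $\langle\sigma^x\tilde q\rangle=\pm\sqrt{l/2}$. It follows that
\begin{equation}
\label{levels}
\langle\psi|\sigma^z|\psi\rangle=-\beta\,\delta_{l0},\qquad
\langle\psi|n|\psi\rangle=\frac{(2+3\epsilon^2)\,l}{2\beta}+\frac{\epsilon^2}{4\beta}\,\delta_{l0}.
\end{equation}
Only two properties of the weights are needed. The weight of $l=0$ is a spin overlap times a Gaussian overlap, $\frac{1+\beta}2\cdot\frac{2\sqrt\beta}{1+\beta}=\sqrt\beta$. The mean of $l$ is $\langle0{\downarrow}|h^2|0{\downarrow}\rangle/\beta^3=\epsilon^2/(4\beta^3)$. Inserting these in Eq.~(\ref{levels}) gives Eq.~(\ref{averages}).

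\section{Delocalized regime}
\label{appC}

(i) \emph{Stationary problem.} For real $E$ and $\zeta=\xi+i\eta$ with $\eta>0$, put $\mathcal E=g\sqrt N+gE+\zeta$ and $v=g(H-\mathcal E)^{-1}\Psi_+$. Plancherel's theorem gives, for any $\xi$,
\begin{equation}
\label{plancherel}
\int_0^\infty e^{-2\eta t}\langle\Psi_+(t)|O|\Psi_+(t)\rangle\,dt=\int\frac{dE}{2\pi}\,\frac{\langle v|O|v\rangle}g .
\end{equation}
By Eq.~(\ref{width}) and the spectral theorem, the range $|E|>K$ contributes $O(K^{-2})+o(1)$ for bounded $O$. We may therefore fix $\eta$ and keep $E$ and $\xi$ in bounded sets. We determine $v$ near the ends of the chain in (ii) and (iii), and connect the ends in (iv).

(ii) \emph{Waves near the ends.} Let $\varrho=\|v\|/\sqrt g$. Write $\sqrt{m-s_\rL}=\ell_+-\ell_-\sigma_\rL^z$ with $\ell_\pm=(\sqrt m\pm\sqrt{m-1})/2$. Only the second term changes $\mu_\rL$. For a small fixed $\delta_0$, the $\mu_\rL=-$ block of $H-\mathcal E$ on $n\le2\delta_0N$ has an inverse of norm $O(1/N)$. Its coupling to the other block and its commutator with a smooth cutoff in $n/N$ are $O(1)$. Hence the $\mu_\rL=-$ part of $v$ has norm $O(\|v\|/N)$ on $n\le\delta_0N$.

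For the $\mu_\rL=+$ part $v^+$, define $w_n=G_nv_n^+/\sqrt g$ with $G_n=[m(n+\frac12-s_\rR)]^{1/4}$. Since $G_nG_{n+1}=\ell_+\sqrt{n+1-s_\rR}\,[1+O(n^{-2})]$, Eq.~(\ref{chain}) becomes
\begin{gather}
w_{n+1}+w_{n-1}=Q_nw_n+O\big(n^{-2}+(Nn)^{-1/2}\big)\big(|w_n|+|w_{n-1}|\big)+\chi_n,\label{recursion}\\
Q_n=\frac g{\sqrt m}\,\Gamma_n\Big[\tau_\rR-\frac E{\sqrt n}-\frac{\sqrt n}{\sqrt N+\sqrt m}\Big]\Gamma_n,\qquad
\Gamma_n=\Big(1+\frac{1/2-s_\rR}n\Big)^{-1/4}.
\end{gather}
The term $(Nn)^{-1/2}$ contains $\zeta$. The term $\chi_n$ comes from $\mu_\rL=-$ and obeys $\sum_n|\chi_n|=O(\varrho/N)$ by the Cauchy-Schwarz inequality.

Consider $M\le n\le\delta N$ with $\delta\le\delta_0$, and let $\Delta=M^{-1/2}+\delta^{1/2}+|g/\sqrt N-\lambda|$ be small. The real symmetric matrix $Q_n$ is built from monotone functions of $n$. It stays within $O(\Delta)$ of $\lambda\tau_\rR$ and has total variation $O(\Delta)$. Its eigenvalues are $2\cos\phi_{\mu n}$, with $\phi_{+n}$ near $\phi_0$ and $\phi_{-n}$ near $\pi-\phi_0$. The transfer matrix thus has four distinct unimodular eigenvalues $e^{\pm i\phi_{\mu n}}$, and its eigenbasis has total variation $O(\Delta)$. The coefficients of the error term in Eq.~(\ref{recursion}) also sum to $O(\Delta)$. Expanding $(w_n,w_{n-1})$ in this eigenbasis and applying Gronwall's inequality gives
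\begin{equation}
\label{wkb}
w_n=\sum_{\mu=\pm}\frac{\cout_\mu e^{i\Phi_{\mu n}}+\cin_\mu e^{-i\Phi_{\mu n}}}{\sqrt{2\sin\phi_0}}\,|\mu\rangle+O\big(\Delta|c|+\varrho/N\big).
\end{equation}
Here $\Phi_{\mu n}$ is the sum of the $\phi_{\mu n'}$ from a fixed starting index up to $n$. It does not depend on $\zeta$. The amplitudes $c$ are fixed by the values of $w$ at $n=M-1$ and $M$.

Summing $|v_n|^2$ over $\delta N/2\le n\le\delta N$ shows that $|c|\le C\varrho$. Solving the recursion backward from $n=M$ then gives $|v_0^+|\le C\varrho$. On the other hand, $\eta\|v\|^2=g\,{\rm Im}\langle\Psi_+|v\rangle\le g|v_0^+|$. Hence $\varrho$ is bounded. Equation~(\ref{wkb}) now shows that no weight accumulates at the end of the chain:
\begin{equation}
\label{noedge}
g^{-1}\sum_{n\le\delta N}|v_n|^2=O(\sqrt\delta)+o(1).
\end{equation}

Fix $E$. Along a subsequence, $v$ converges at each $n$ to a solution of $(h-E)\psi=\varsigma|0{\downarrow}\rangle$ with $\varsigma=1$. The argument above with $N=\infty$ shows that every solution of this equation has the form (\ref{wkb}), with error $O(n^{-1/2})$. From now on $c$ denotes these limiting amplitudes. Equation~(\ref{wkb}) holds with them at finite $N$, up to $O(\Delta)+o(1)$. The same statements hold for the mirror image of $v$, with $\varsigma=0$. We label the two sets of amplitudes by $\rL$ and $\rR$.

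(iii) \emph{Scattering at an empty resonator.} As in Ref.~\cite{OBrien}, we pass to the $p$ representation. The matrix $V=(\epsilon-\sigma^x)/\sqrt2$ is positive for $\epsilon>1$. For $\varphi=V^{1/2}\psi$, Eq.~(\ref{dirac}) gives a Landau-Zener equation with a source,
\begin{equation}
\label{LZ}
-i\partial_p\varphi=\Big[\frac p\omega\sigma^y+\frac{\sqrt2E}{\omega^2}(\epsilon+\sigma^x)\Big]\varphi+\varsigma\,\pi^{-1/4}e^{-p^2/2}V^{-1/2}|{\downarrow}\rangle .
\end{equation}
The solutions found in (ii) are tempered distributions, hence classical solutions of this equation.

Put $u=E/\omega^{3/2}$, $k_0=\sqrt2\epsilon E/\omega^2$ and $\varkappa=e^{i\pi/4}\sqrt{2/\omega}$. Use the $\sigma^y$ eigenvectors $|1\rangle=(e^{-i\pi/4}|{\uparrow}\rangle+e^{i\pi/4}|{\downarrow}\rangle)/\sqrt2$ and $|2\rangle=\sigma^x|1\rangle$. For $|p|\to\infty$,
\begin{equation}
\label{pasym}
\varphi= e^{ik_0p}\big(c_1e^{i\Theta}|1\rangle+c_2e^{-i\Theta}|2\rangle\big)+O(1/p),\qquad \Theta=\frac{p^2}{2\omega}+u^2\ln|\varkappa p| .
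\end{equation}
These waves lie on the four phase-space rays $p=\pm\omega q$. So do the waves of Eq.~(\ref{wkb}), where $\mu$ is the sign of $q$ and outgoing waves have $p>0$.

To compare the two normalizations, take the overlap of $\psi$ with a coherent state of large mean photon number $n$ near one ray. It samples $O(\sqrt n)$ Fock states, over which $\Phi_{\mu n}$ is linear up to $o(1)$. Equivalently, it samples an interval of $p$ of length $O(1)$, over which $\Theta$ is quadratic up to $o(1)$. Both overlaps reduce to Gaussian integrals. In either representation, the limiting Husimi function integrated across the ray is $2/\omega$ times the squared amplitude. Corresponding amplitudes are thus linear functions of $\psi$ with equal moduli, and they agree up to fixed phases. Absorbing these phases, we have $\cout=(c_2,c_1)$ at $p\to+\infty$ and $\cin=(c_1,c_2)$ at $p\to-\infty$.

Let $\nu=-iu^2$. The recurrences $D_\nu'(y)+\frac y2D_\nu(y)=\nu D_{\nu-1}(y)$ and $D_{\nu-1}'(y)-\frac y2D_{\nu-1}(y)=-D_\nu(y)$ show that
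\begin{equation}
\varphi_+(p;E)=e^{ik_0p-\pi u^2/4}\big[e^{-3\pi i/4}u\,D_{\nu-1}(\varkappa p)|1\rangle+D_\nu(\varkappa p)|2\rangle\big],\qquad
\varphi_-(p;E)=\varphi_+(p;-E)^*
\end{equation}
solve Eq.~(\ref{LZ}) with $\varsigma=0$. For large $|y|$ one has $D_\nu(y)\simeq y^\nu e^{-y^2/4}$ at $\arg y=\pi/4$. At $\arg y=-3\pi/4$ there is the additional term $-\sqrt{2\pi}\,e^{-i\pi\nu}y^{-\nu-1}e^{y^2/4}/\Gamma(-\nu)$ \cite{DLMF}. Hence $\varphi_+$ has $\cout=(1,0)$ and $\cin=(r,e^{-\pi u^2})$, while $\varphi_-$ has $\cout=(0,1)$ and $\cin=(e^{-\pi u^2},-r^*)$. Integrating $\partial_p(\varphi_\mu^\dagger\varphi)$ over $p$ gives
\begin{equation}
\label{scatter}
\cout_\mu=(S\cin)_\mu+i\varsigma\langle\psi_\mu|0{\downarrow}\rangle,\qquad \psi_\mu=V^{-1/2}\varphi_\mu ,
\end{equation}
with $S$ as in Eq.~(\ref{walk}).

For the source term we need $\langle{\downarrow}|V^{-1/2}|1\rangle=\langle{\downarrow}|V^{-1/2}|2\rangle^*=2^{-1/4}\epsilon^{1/2}\omega^{-1}e^{i\phi_0/2}$. We also need, for any order $\nu'$,
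\begin{equation}
\int dp\;e^{-p^2/2+ik_0p}D_{\nu'}(\varkappa p)=\sqrt{\frac{2\pi\omega}\epsilon}\;e^{-\omega u^2-i(\pi/2-\phi_0)(\nu'+1/2)}D_{\nu'}(y),\qquad y=2e^{3\pi i/4}u .
\end{equation}
For ${\rm Re}\,\nu'<0$ and large $\omega$, this follows by inserting $D_{\nu'}(y)=e^{-y^2/4}\int_0^\infty t^{-\nu'-1}e^{-t^2/2-yt}dt/\Gamma(-\nu')$ and doing the Gaussian integral over $p$. It extends to all $\nu'$ and $\omega>0$ by analytic continuation. The two terms of $\langle0{\downarrow}|\psi_+\rangle$ combine to $D_\nu(y)-\frac y2D_{\nu-1}(y)=-D_{\nu-1}'(y)$. Thus $\langle0{\downarrow}|\psi_+\rangle=-e^{-i\pi/4}\mathcal NF(u)$, and
\begin{equation}
\label{source}
i\langle\psi_\mu|0{\downarrow}\rangle=e^{-i\pi/4}\mathcal N A_\mu(0,0),\qquad
\mathcal N=(2\pi)^{1/4}\omega^{-1/2}e^{-(\omega-\phi_0)u^2}.
\end{equation}
The measure $\mathcal N^2dE/2\pi$ is the one that appears in Eq.~(\ref{weights}).

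(iv) \emph{Propagation between the ends.} Keep $E$ fixed. Consider the countable family of sequences $v$ with rational $\xi$, together with their mirror images. Since $v/\sqrt g$ is bounded, there is a common subsequence along which any two members $v,v'$ have a joint Wigner measure $\mathfrak m$ \cite{Gerard}. This means that
\begin{equation}
\label{wigner}
g^{-1}\sum_nf(n/N)\,(v'_{b'n})^*\,v_{b,n+l}\;\to\;\int f(x)e^{il\phi}\,d\mathfrak m_{b'b}(x,\phi)
\end{equation}
for all bands $b,b'$, integers $l$ and smooth $f$ of compact support in $(0,1)$.

Dividing $(H-\mathcal E)v=0$ by $N$ shows that $\mathfrak m_{b'b}$ is supported where $\mathcal H_b=\mathcal H_{b'}=\lambda$. This set is empty in $0<x<1$ if $b$ and $b'$ differ in exactly one index. On the support of $f$, the terms of $H$ that flip one index are $O(1)$, and those that flip both are $O(1/N)$. Neither kind therefore contributes to the limit in the next identity.

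Let $H_b$ be the diagonal block of $H$, and let $\hat a$ be the operator $(\hat av)_n=f(n/N)v_{n+l}$, with symbol $a=f(x)e^{il\phi}$. Up to $o(1)$ in norm, $i[H_b,\hat a]$ has the symbol $\dot a$, the derivative along the flow of $\mathcal H_b$. Its matrix element between $v'$ and $v$ yields
\begin{equation}
\label{transport}
\int\dot a\,d\mathfrak m_{bb}=i(\zeta'^*-\zeta)\int a\,d\mathfrak m_{bb}.
\end{equation}

The energy shells are $\cos\phi=\mu_\rL\mu_\rR\lambda/(1+\mu_\rL\sqrt{1-x}+\mu_\rR\sqrt x)$. For $b=(-,-)$ the shell is empty or compact in $0<x<1$. Taking $v'=v$ and $a=1$ near it shows that it carries no weight, because $\eta>0$. The other shells consist of the two orbits (\ref{orbits}) and their mirror images. They contain no fixed points, since $\cos\phi$ has a nonzero $x$ derivative at the turning point.

On each orbit, Eq.~(\ref{transport}) forces $d\mathfrak m_{bb}\propto e^{i(\zeta-\zeta'^*)t}dt$. Near an end we insert Eq.~(\ref{wkb}) into Eq.~(\ref{wigner}) and let $\Delta\to0$, using $dt\simeq|dn|/(2\sqrt{Nn}\sin\phi_0)$. The phases $\Phi_{\mu n}$ are common to $v$ and $v'$ and cancel. The density is therefore $(c'^{\rm out})^*\cout$ at the start of an orbit and $(c'^{\rm in})^*\cin$ at its end, so that
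\begin{equation}
(c'^{\rm in})^*\cin=\big(e^{i\zeta'T_\mu}c'^{\rm out}\big)^*\,e^{i\zeta T_\mu}\cout
\end{equation}
for all pairs in the family. This implies $\cin=e^{i\theta_\mu+i\zeta T_\mu}\cout$, with one real phase $\theta_\mu$ for the whole family. The family contains the mirror images, so mirror orbits have the same phase. The $\theta_\mu$ may depend on $E$ and on the subsequence, and their values will not be needed.

Put $X=e^{i\theta_++i\zeta T_+}$ and $Y=e^{i\theta_-+i\zeta T_-}$. Equations~(\ref{scatter}) and (\ref{source}) become
\begin{equation}
\cout_\rL=S\begin{pmatrix}X\cout_{\rR+}\\Y\cout_{\rL-}\end{pmatrix}+e^{-i\pi/4}\mathcal NA(0,0),\qquad
\cout_\rR=S\begin{pmatrix}X\cout_{\rL+}\\Y\cout_{\rR-}\end{pmatrix}.
\end{equation}
Since $|X|,|Y|<1$, the unique solution is $\cout_i=e^{-i\pi/4}\mathcal N\sum A(j,k)X^jY^k$, summed over even $j$ for $i=\rL$ and odd $j$ for $i=\rR$. Together with Eq.~(\ref{noedge}), this gives for smooth $f$ on $[0,1]$
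\begin{equation}
\label{limit}
\frac{\langle v|f(n/N)|v\rangle}g\;\to\;\sum_{i,\mu}|\cout_{i\mu}|^2\int_0^{T_\mu}e^{-2\eta t}f\big(x_{i\mu}(t)\big)\,dt,\qquad
x_{\rL\mu}=1-x_{\rR\mu}=\sin^2\alpha_\mu .
\end{equation}
The bound $\|\partial_\xi v\|\le\|v\|/\eta$ extends this limit to irrational $\xi$.

The operator $\sigma_\rR^z$ flips exactly one band index, so $\langle v|\sigma_\rR^z|v\rangle/g\to0$. By Eq.~(\ref{plancherel}), the Laplace transform of the bounded function $2P(t)-1$ tends to zero for every $\eta>0$. Its average over any fixed interval therefore tends to zero as well.

(v) \emph{Return to real time.} The left-hand side of Eq.~(\ref{plancherel}) does not depend on $\xi$, so we average it over $0\le\xi\le\Xi$. In $|\cout_{i\mu}|^2$, the product of the terms $(j,k)$ and $(j',k')$ carries the factor $e^{i\xi(t_{jk}-t_{j'k'})-\eta(t_{jk}+t_{j'k'})}$. The double series converges absolutely, because unitarity gives $\sum_{j+k=l}|A(j,k)|^2=|A(0,0)|^2$. As $\Xi\to\infty$, all terms with unequal times vanish, uniformly in $\theta_\pm$ and hence in the choice of subsequence.

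We take the limits in the order $N$, $\Xi$, $K$. The bound on $\varrho$ justifies taking the first two under the integral over $|E|\le K$. The choice $f=1$ shows that $\int\mathcal N^2|A(0,0)|^2dE$ is finite. The diagonal terms $(j,k)=(j',k')$ give exactly the Laplace transform of the mean of $f$ in the distribution stated below Eq.~(\ref{main}). That mean is continuous in $t$ because $S$ is unitary.

The functions $\langle f(n/N)\rangle_t$ are equicontinuous, since $\|[H,f(n/N)]\|\le C$. Every subsequence thus has a further subsequence that converges uniformly on bounded intervals. If $T_-/T_+$ is irrational, only diagonal terms have equal times, and uniqueness of the Laplace transform proves Eq.~(\ref{main}).

If the ratio is rational, the additional equal-time terms have $t_{jk}\ge t_c$ and sum to $O(e^{-2\eta t_c})$ as $\eta\to\infty$. A function $G\in L^1(0,t_c)$ with $\int_0^{t_c}e^{-2\eta t}G\,dt=O(e^{-2\eta t_c})$ vanishes almost everywhere \cite{Simon}. This proves Eq.~(\ref{main}) for $t\le t_c$. Finally, $W_+(0,0)=W_-(0,0)$ by the substitution $u\to-u$, and the case $f=1$ shows that their sum is one.

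(vi) \emph{Long-time mean.} Fix $u$ and let
\begin{equation}
\mathcal A(X,Y)=\sum_{j,k}A(j,k)X^jY^k=\big[1-S\,{\rm diag}(X,Y)\big]^{-1}A(0,0).
\end{equation}
The Laplace transform of Eq.~(\ref{main}) is an integral over $u$ of the sums $Z_\mu=\sum_{j,k}(-1)^j|A_\mu(j,k)|^2e^{-2\eta t_{jk}}$, with the weight of Eq.~(\ref{weights}) and coefficients bounded by $T_\mu$. By Parseval's identity, $Z_\mu$ is the mean of $\mathcal A_\mu(-X,Y)^*\mathcal A_\mu(X,Y)$ over the torus $|X|=e^{-\eta T_+}$, $|Y|=e^{-\eta T_-}$.

The determinant of the matrix in brackets is $1+rY-X(r^*+Y)$. Its values at $\pm X$ add up to $2(1+rY)$, which has modulus at least $2(1-|r|)>0$. At every point of the torus, one of the two factors $\mathcal A_\mu(\pm X,Y)$ is therefore bounded uniformly in $\eta$. Both factors have mean square at most $C|A(0,0)|^2/\eta$ for $\eta\le1$. Hence $\eta Z_\mu=O(\eta^{1/2})$ at fixed $u$, and $\eta|Z_\mu|\le C|A(0,0)|^2$ for all $u$. By dominated convergence, the Abel mean of Eq.~(\ref{main}) is zero. For a bounded function this implies that the ordinary long-time mean is zero, by Karamata's Tauberian theorem.

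\end{document}
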